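\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\x}{{\mathbf x}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Number of double-normal and Gabriel pairs beyond the Danzer--Gr\"unbaum bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two points $p,q$ of a finite set $V\subset\R^d$ form a double-normal pair if no triangle $pqz$, $z\in V$, is obtuse at $p$ or at $q$. They form a Gabriel pair if no such triangle is obtuse at $z$. By the Danzer--Gr\"unbaum theorem, all pairs can have either property only when $n=|V|\le 2^d$. For fixed $d$ and $n\to\infty$, Pach and Swanepoel, and Kupavskii, showed that about $n^2/2d$ pairs must fail to be double-normal. Their method needs $n$ at least doubly exponential in $d$.

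We show that the passage between these two regimes is abrupt. For every fixed $\epsilon>0$ and all $n\ge(1+\epsilon)2^d$, the minimum number of non-Gabriel pairs is $(1+o(1))n^2/2d$ as $d\to\infty$. The same holds for non-double-normal pairs in centrally symmetric sets. Both the threshold and the constant are best possible. For double-normal pairs in arbitrary sets we prove the same formula for all $n\ge4^d$.
\end{abstract}

\section{Introduction}

Let $V\subset\R^d$ consist of $n$ points. Distinct points $p,q\in V$ form a \textit{double-normal pair} if
$$\langle z-p,q-p\rangle\ge0\quad\text{and}\quad\langle z-q,p-q\rangle\ge0\quad\text{for all }z\in V.$$
They form a \textit{Gabriel pair} if $\langle p-z,q-z\rangle\ge0$ for all $z\in V$, that is, if the open ball with diameter $pq$ misses $V$. So a pair fails to be double-normal when it is a short side of an obtuse triangle, and it fails to be Gabriel when it is the long side of one. (Straight angles count as obtuse.) Gabriel pairs go back to \cite{GS}. Pach and Swanepoel \cite{PS2} used them to count double normals on the sphere.

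Answering a question of Erd\H os, Danzer and Gr\"unbaum \cite{DG} proved that a set without obtuse angles has at most $2^d$ points. The vertices of the cube attain this bound. Martini and Soltan \cite{MS} asked for the maximum number $N_d(n)$ of double-normal pairs among $n$ points in $\R^d$. In high dimension almost all pairs can be double-normal, so it is more informative to count the missing ones. We put $M_d(n)=\binom n2-N_d(n)$. We write $M^s_d(n)$, for even $n$, for the same minimum taken over centrally symmetric sets, and $M^G_d(n)$ for the minimum number of non-Gabriel pairs. All three functions vanish exactly when $n\le2^d$.

At the other end of the range the following is known.

\begin{thm}[\cite{PS1,K}]\label{old}
For fixed $d\ge3$ and $n\to\infty$ we have $M_d(n)=n^2/2k(d)+o(n^2)$, where $k(d)$ is an integer with $k(d)\ge d-O(\log d)$ and $k(d)+\log_2k(d)\le d$.
\end{thm}

Thus double-normal graphs have cliques of size $2^d$, while their asymptotic density is that of a Tur\'an graph with only about $d$ parts. Theorem \ref{old} does not say where the second behaviour takes over. The bounds on $k(d)$ from above rest on finding almost collinear triples, and there are sets of doubly exponential size with no such triples \cite{EF,KZ}. For smaller $n$ the only bound that we know of comes from \cite{DG} and Tur\'an's theorem, and it gives about $n^2/2^{d+1}$ missing pairs. We replace this by the true value $n^2/2d$.

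\begin{thm}\label{general}
For all $d\ge1$ and $n\ge\binom{2d}d$ we have
$$M_d(n)\ge\frac{\bigl(n-\binom{2d}d\bigr)^2}{2(d+1)}.$$
Moreover, $M_d(n)=\bigl(1+O(d^{-1/2})\bigr)n^2/2d$ for all $n\ge4^d$, with an absolute implied constant.
\end{thm}

Our main result shows that, for the other two functions, the change happens immediately after $2^d$.

\begin{thm}\label{main}
For every $\eta>0$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and $n=2^d+t$ with $t\ge1$, and let $M$ be either $M^G_d(n)$ or, if $n$ is even, $M^s_d(n)$. Then
$$\min\Bigl\{(1-\eta)\frac{n^2}{2d},\ \frac{c\,tn}{\log_2(dn/t)}\Bigr\}\le M\le\min\Bigl\{(1+\eta)\frac{n^2}{2d},\ tn\Bigr\}.$$
\end{thm}

\begin{cor}\label{cor}
Let $d\to\infty$ and $n=(1+\epsilon)2^d$, where $\epsilon=\epsilon(d)>0$ is arbitrary. If $\epsilon d/\log d\to\infty$, then $M^G_d(n)$ and $M^s_d(n)$ are $(1+o(1))n^2/2d$. If $\epsilon d\to0$, then they are $o(n^2/d)$.
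\end{cor}

In other words, the Danzer--Gr\"unbaum bound holds up to a factor $1+o(1)$ even if a fraction $(1-\eta)/d$ of all segments are allowed to be long sides of obtuse triangles. If a fraction $(1+\eta)/d$ is allowed, there is no bound on the number of points at all. The case $t=1$ of Theorem \ref{main} shows that any $2^d+1$ points span $\Omega(2^d/d)$ obtuse triangles, where \cite{DG} gives one.

For fixed $d$ and $n\to\infty$, Theorem \ref{old} has a more precise constant than Theorem \ref{general}. The gain here is that the estimates are uniform in $n$. Two questions remain open. For double normals in arbitrary sets we locate the threshold only between $2^d$ and $4^d$, and for small $t$ the bounds of Theorem \ref{main} differ by a factor of order $\log(dn/t)$.

\begin{prob}
Is $M_d(n)=(1+o(1))n^2/2d$ for all $n\ge(1+\epsilon)2^d$, with $\epsilon>0$ fixed?
\end{prob}

\begin{prob}
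Can the logarithm be removed from Theorem \ref{main}?
\end{prob}

In Section 2 we bound the number of double-normal and Gabriel pairs from above. Section 3 contains the constructions.

We use the following notation. The convex and affine hulls of $Y$ are $\conv Y$ and $\aff Y$. Sums of sets are Minkowski sums. For a linear functional $f$, the width of $Y$ is $w(Y,f)=\max_Yf-\min_Yf$, and the empty set has width $0$. Volumes are taken in the dimension of the flat under consideration.

\section{Upper bounds on the number of pairs}

We treat all cases together. Let $\sim$ be a symmetric relation on a finite set $V\subset\R^d$, where a point may or may not be related to itself. Put $\Gamma(x)=\{y\in V:y\sim x\}$. For $\sigma=\pm1$ we call the relation \textit{$\sigma$-separated} if
\begin{equation}\label{sep}
\langle x+\sigma y,x'-x\rangle\le\langle x'+\sigma y',x'-x\rangle
\end{equation}
for all distinct $x,x'\in V$ and all $y\in\Gamma(x)$, $y'\in\Gamma(x')$. This property passes to subsets of $V$. It says that the sets $x+\sigma\conv\Gamma(x)$ and $x'+\sigma\conv\Gamma(x')$ meet only within a hyperplane orthogonal to $x'-x$. In particular, they intersect in zero volume inside any flat parallel to $x'-x$.

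There are three examples.

(a) Let $x\sim y$ if $x=y$ or $x,y$ is a double-normal pair. This relation is $(-1)$-separated, because $\langle x-y,x'-x\rangle\le0\le\langle x'-y',x'-x\rangle$.

(b) Suppose that $V=-V$, and let $x\sim y$ if $x=-y$ or $x,-y$ is a double-normal pair. This relation is symmetric, and it is $(+1)$-separated by (a).

(c) Let $x\sim y$ if $x=y$ or $x,y$ is a Gabriel pair. Then $\langle x-x',y-x'\rangle\ge0$ and $\langle x'-x,y'-x\rangle\ge0$. Hence $\langle x+x',x'-x\rangle$ lies between the two sides of (\ref{sep}) with $\sigma=+1$, and the relation is $(+1)$-separated.

In each example the number of unrelated ordered pairs is twice the number of missing pairs that we want to estimate.

\subsection{Proof of the inequality in Theorem \ref{general}}

\begin{lem}\label{car}
Suppose that $\sim$ is $(-1)$-separated and that each point of $V$ is unrelated to at most $\Delta$ points. Then $|V|\le\binom{2d}d+(d+1)\Delta$.
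\end{lem}

\begin{proof}
We may assume that $|V|\ge2$, and we work in the dimension of $\aff V$. Put $P=\conv V$ and $P_x=\conv\Gamma(x)$. The sets $x-P_x$ lie in $P-P$ and meet pairwise in zero volume. The Rogers--Shephard inequality \cite{RS} states that $\vol(P-P)\le\binom{2e}e\vol P$ for a convex body $P$ of dimension $e$. Therefore
$$\sum_{x\in V}\vol P_x\le\binom{2d}d\vol P.$$
By Carath\'eodory's theorem, any $y\in P$ lies in the convex hull of at most $d+1$ points of $V$. All but at most $(d+1)\Delta$ points $x$ are related to each of them, and for such $x$ we have $y\in P_x$. Integrating over $y$, we get $\sum_x\vol P_x\ge(|V|-(d+1)\Delta)\vol P$.
\end{proof}

Apply the lemma to example (a), and put $b=\binom{2d}d$. Any $j$ points of $V$ include one that is unrelated to at least $(j-b)/(d+1)$ of the others. Deleting such points one at a time, we find at least
$$\sum_{j=b+1}^n\frac{j-b}{d+1}\ge\frac{(n-b)^2}{2(d+1)}$$
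pairs that are not double-normal. Since $b=O(4^d/\sqrt d)$, the second statement of Theorem \ref{general} follows from this and from Section 3.

\subsection{Proof of the lower bound in Theorem \ref{main}}

For $(+1)$-separated relations, the proof of Lemma \ref{car} works with $2^d$ in place of $\binom{2d}d$. This gives the right answer only when $n/2^d\to\infty$. To reach the threshold we prove the following theorem. Applied to examples (b) and (c), it gives the lower bound in Theorem \ref{main}.

\begin{thm}\label{base}
For every $\eta\in(0,1)$ there are $c>0$ and $d_0$ such that the following holds. Let $d\ge d_0$, and let $\sim$ be a $(+1)$-separated relation on a set $V\subset\R^d$ of $n>2^d$ points. Suppose that $\delta n^2$ elements of $V\times V$ are unrelated pairs, and put $\tau=1-2^d/n$. Then
$$\delta\ge\min\Bigl\{\frac{1-\eta}{d+1},\ \frac{c\,\tau}{\log_2(d/\tau)}\Bigr\}.$$
\end{thm}

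The plan of the proof is as follows.

\textbf{Step 1.} We iterate the packing $\ell$ times, using cliques of size $\ell$. If common neighbourhoods of such cliques are never too thin, this bounds the number of points by almost exactly $2^d$. We also gain a constant factor for each direction in which the set is thin compared with a few points related to all of it.

\textbf{Step 2.} We remove thin directions one at a time, at the cost of few points.

\textbf{Step 3.} Using $\delta<(1-\eta)/(d+1)$, we find a positive fraction of the points that are related to all vertices of a large simplex.

\textbf{Step 4.} We apply Step 1, with the help of Step 3 if Step 2 does not stop quickly.

\medskip
Let $m$ be the least integer with $2^{-m/4}\le\eta^2/20$, and put
$$c=\frac{\eta^4}{20000m},\qquad\ell=\lceil8\log_2(d/\tau)\rceil,\qquad\omega=2^{-\ell/2}\le(\tau/d)^4.$$
Throughout, $d$ is large in terms of $\eta$. Assume, for a contradiction, that
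\begin{equation}\label{ass}
\delta<\frac{1-\eta}{d+1}\quad\text{and}\quad\delta<\frac{c\,\tau}{\log_2(d/\tau)}.
\end{equation}
Then, uniformly in $n$,
\begin{equation}\label{small}
\ell^2\delta\to0\quad\text{as }d\to\infty.
\end{equation}
Indeed, if $\tau\ge1/d$, then $\ell\le18\log_2d$ and $\delta<1/d$. If $\tau<1/d$, then $\ell^2\delta\le\tau\log_2(d/\tau)\le2\tau\log_2(1/\tau)$.

\medskip
\textbf{Step 1.} A \textit{$j$-clique in $A$} is a sequence $\x=(x_1,\dots,x_j)\in A^j$ such that $x_i\sim x_{i'}$ whenever $i\ne i'$. We put $\Gamma(\x)=\bigcap_i\Gamma(x_i)$. We write $\delta_A$ for the fraction of unrelated pairs in $A\times A$.

\begin{lem}\label{digits}
Let $A,L\subset V$, where $|A|\ge2$, $\ell^2\delta_A\le1/4$, and every point of $A$ is related to every point of $L$. Let $0\le s\le m$. Assume the following.
\begin{itemize}
\item[(i)] For every $\ell$-clique $\x$ in $A$ and every linear functional $f$,
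$$w\bigl(L\cup(A\cap\Gamma(\x)),f\bigr)\ge\omega\,w(A\cup L,f).$$
\item[(ii)] There are linear functionals $f_1,\dots,f_s$ and vectors $u_1,\dots,u_s\in L-L$ with
$$w(A\cup L,f_i)\le1,\qquad w(A,f_i)\le\omega,\qquad|\det(f_j(u_i))|\ge1/2.$$
For $s=0$ this condition is empty.
\end{itemize}
Then $|A|\le2^{d-s/4}\exp(4\ell\delta_A+2d^2\omega)$.
\end{lem}

\begin{proof}
Put $P=\conv(A\cup L)$. We work in $\aff P$, whose dimension $e$ satisfies $1\le e\le d$. For an $\ell$-clique $\x$ in $A$ define
$$T(\x)=\conv\bigl(L\cup(A\cap\Gamma(\x))\bigr),\qquad U(\x)=\sum_{i=1}^\ell2^{-i}x_i+2^{-\ell}T(\x).$$
By (i), $P-P\subset\omega^{-1}(T(\x)-T(\x))$, so $T(\x)$ has positive volume. A convex body $T$ of dimension $e$ with centroid at the origin satisfies $-T\subset eT$, and hence $T-T\subset(d+1)T$. Thus
\begin{equation}\label{fat}
P\text{ is contained in a translate of }(d+1)\omega^{-1}T(\x).
\end{equation}

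We claim that the sets $U(\x)$ meet pairwise in zero volume. For each $j$ we can write
$$U(\x)=\sum_{i<j}2^{-i}x_i+2^{-j}(x_j+U'),\qquad U'=\sum_{i>j}2^{j-i}x_i+2^{j-\ell}T(\x).$$
The coefficients in $U'$ add up to $1$, and so $U'\subset\conv\Gamma(x_j)$. Given two different cliques, let $j$ be the first position where they differ. Then (\ref{sep}) proves the claim.

Write $\x\approx\x'$ if the concatenation of $\x$ and $\x'$ is a $2\ell$-clique. This is a symmetric relation on the $\ell$-cliques in $A$. Fix an $\x'$ that is in this relation with some clique. Since $2^{-\ell}=\omega^2$, all sets $U(\x)$ with $\x\approx\x'$ lie in
$$Z=(1-\omega^2)\conv(A\cap\Gamma(\x'))+\omega^2P.$$
By (\ref{fat}), $Z$ is contained in a translate $T^*$ of $\lambda T(\x')$, where $\lambda=1-\omega^2+(d+1)\omega$. Note that $1\le\lambda\le1+2d\omega$.

Next we show that
\begin{equation}\label{thin}
\vol Z\le2^{-s\ell/4}\vol T^*.
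\end{equation}
This is clear for $s=0$, so let $s\ge1$. The body $T^*$ contains a translate of $\conv L$, and therefore it contains segments $[a_i,a_i+u_i]$, $i=1,\dots,s$. For $\mathbf t\in[0,1]^s$ put
$$Z_{\mathbf t}=\Bigl(1-\frac1{2d}\Bigr)Z+\frac1{2ds}\sum_{i=1}^s(a_i+t_iu_i).$$
Then $Z_{\mathbf t}\subset T^*$ and $\vol Z_{\mathbf t}\ge\frac12\vol Z$. By (ii), $w(Z,f_j)\le\omega+\omega^2\le2\omega$ for each $j$. So a given point can belong to $Z_{\mathbf t}$ only if the vector $\bigl(\sum_it_if_j(u_i)\bigr)_{j=1}^s$ lies in a certain cube of side $4ds\omega$. By the bound on the determinant, such $\mathbf t$ form a set of measure at most $2(4ds\omega)^s$. Integrating over $\mathbf t$, we obtain
$$\frac{\vol Z}{\vol T^*}\le4(4ds\omega)^s\le(16md\omega)^s\le\omega^{s/2}.$$
The last step uses $\omega^{1/2}\le d^{-2}$ and $d\ge16m$. This proves (\ref{thin}).

We have $\vol U(\x)=2^{-\ell e}\vol T(\x)$. Comparing volumes inside $Z$ therefore gives, for every $\x'$,
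$$\sum_{\x:\,\x\approx\x'}\frac{\vol T(\x)}{\vol T(\x')}\le\Lambda,\qquad\text{where }\Lambda=2^{\ell(d-s/4)}\exp(2d^2\omega).$$
Sum this over all $\ell$-cliques $\x'$, of which there are at most $|A|^\ell$. The relation $\approx$ is symmetric and $a/b+b/a\ge2$ for $a,b>0$. So the sum of the left-hand sides is at least the number of $2\ell$-cliques in $A$. By the union bound, this number is at least
$$(1-2\ell^2\delta_A)|A|^{2\ell}\ge\exp(-4\ell^2\delta_A)|A|^{2\ell}.$$
Hence $|A|^\ell\le\Lambda\exp(4\ell^2\delta_A)$, and we finish by taking $\ell$-th roots.
\end{proof}

\textbf{Step 2.} Put $\beta=\eta^2/(40m(\ell+2))$, and let $V_1$ be the set of points that are unrelated to at most $\beta n$ points of $V$. Since $\ell+2\le11\log_2(d/\tau)$, the second inequality in (\ref{ass}) gives
\begin{equation}\label{v1}
|V\setminus V_1|\le\delta n/\beta\le\eta^2\tau n/40.
\end{equation}

We construct subsets $A_s,R_s$ of $V_1$, starting from $A_0=V_1$ and $R_0=\emptyset$. Suppose that $s<m$, and that some $\ell$-clique $\x$ in $A_s$ and some linear functional $f$ satisfy
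\begin{equation}\label{go}
w\bigl(R_s\cup(A_s\cap\Gamma(\x)),f\bigr)<\omega\,w(V_1,f).
\end{equation}
Scale $f$ so that $w(V_1,f)=1$, and choose $r,r'\in V_1$ with $f(r-r')=1$. Put
$$f_{s+1}=f,\qquad u_{s+1}=r-r',\qquad R_{s+1}=R_s\cup\{r,r'\},$$
$$A_{s+1}=A_s\cap\Gamma(\x)\cap\Gamma(r)\cap\Gamma(r').$$
We stop when $s=m$, or when (\ref{go}) has no solution. From now on $s$ denotes the final index.

Every point of $A_s$ is related to every point of $R_s$. Each round removes at most $(\ell+2)\beta n$ points, so by (\ref{v1})
\begin{equation}\label{as}
|V\setminus A_s|\le\eta^2n/20.
\end{equation}
By construction, $w(V_1,f_i)=1$ and $w(A_s,f_i)\le\omega$ for $i\le s$. The matrix $(f_j(u_i))$ has ones on the diagonal, and its entries have absolute value at most $1$. For $i<j$ we have $u_i\in R_{j-1}-R_{j-1}$, so $|f_j(u_i)|<\omega$ by (\ref{go}). Every non-identity permutation uses an entry with $i<j$, and therefore the determinant is at least $1-m!\,\omega\ge1/2$. We conclude that
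\begin{equation}\label{ii}
\text{condition (ii) holds whenever }A\subset A_s\text{ and }R_s\subset L\subset V_1.
\end{equation}

\textbf{Step 3.} Put $n_1=|V_1|$. By (\ref{v1}), $n_1\ge(1-\eta/10)n$, and so (\ref{ass}) gives
$$(d+1)\delta n^2\le(1-\eta)n^2\le(1-3\eta/4)n_1^2.$$
Starting from $V_1$, we delete points by the following rule: if $j$ points remain and one of them is unrelated to more than $(1-\eta/2)j/(d+1)$ of them, we delete it. This destroys at least $2(1-\eta/2)j/(d+1)-1$ unrelated ordered pairs. Let $W$ be the set that is left at the end. Summing over the deletions, we get
$$(1-\eta/2)(n_1^2-|W|^2)-(d+1)n_1\le(1-3\eta/4)n_1^2.$$
As $n>2^d$ and $d$ is large, it follows that $|W|^2\ge\eta n_1^2/5$. In particular, $|W|\ge2\eta n/5$.

Let $S\subset W$ be the vertex set of a simplex of maximal volume in $\aff W$. By maximality, the barycentric coordinates of each point of $W$ with respect to $S$ lie in $[-1,1]$. Hence
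\begin{equation}\label{simplex}
w(W,f)\le(d+1)\,w(S,f)\quad\text{for every }f.
\end{equation}
Let $B$ be the set of points of $W$ that are related to all points of $S$. We have $|S|\le d+1$, and no point of $W$ can be deleted. Therefore
\begin{equation}\label{b}
|B|\ge|W|-(1-\eta/2)|W|\ge\eta^2n/5.
\end{equation}

\textbf{Step 4.} If $A\subset V$ and $|A|\ge\eta^2n/10$, then $\delta_A\le100\delta/\eta^4$. By (\ref{small}), any such $A$ satisfies $\ell^2\delta_A\le1/4$ and $\exp(4\ell\delta_A+2d^2\omega)\le1.1$. We distinguish three cases.

\textbf{Case 1: $s=m$.} Take $A=A_m\cap B$ and $L=R_m\cup S$. Every point of $A$ is related to every point of $L$, and $|A|\ge\eta^2n/10$ by (\ref{as}) and (\ref{b}). Condition (ii) holds by (\ref{ii}). Since $A\subset W$ and $S\subset W\cap L$, inequality (\ref{simplex}) gives
$$w(A\cup L,f)\le w(W,f)+w(L,f)\le(d+2)\,w(L,f).$$
This implies (i), because $\omega\le1/(d+2)$. Lemma \ref{digits} now yields
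$$\eta^2n/10\le1.1\cdot2^{d-m/4}\le1.1\cdot2^d\eta^2/20,$$
which contradicts $n>2^d$.

\textbf{Case 2: $1\le s<m$.} Take $A=A_s$ and $L=R_s$. Condition (i) holds because (\ref{go}) has no solution, and (ii) holds by (\ref{ii}). By (\ref{as}) and Lemma \ref{digits},
$$0.95\,n\le1.1\cdot2^{d-1/4}<0.93\cdot2^d,$$
again a contradiction.

\textbf{Case 3: $s=0$.} Take $A=V_1$ and $L=\emptyset$. Condition (i) holds as in Case 2. Here $\delta_A\le2\delta$ and $\ell\le9\log_2(d/\tau)$, so $4\ell\delta_A\le72c\tau\le\tau/4$ by (\ref{ass}). Also $2d^2\omega\le\tau/4$. Thus (\ref{v1}) and Lemma \ref{digits} give
$$(1-\tau/4)n\le|V_1|\le2^d\exp(\tau/2)=(1-\tau)n\exp(\tau/2)\le n\exp(-\tau/2).$$
This is false for $0<\tau<1$. Theorem \ref{base} is proved.

\medskip
\textbf{Remark.} We indicate which ingredients come from earlier work. The packing by half-size copies is due to Danzer and Gr\"unbaum \cite{DG}. Kupavskii and Zakharov \cite{KZ} combined it with Carath\'eodory's theorem, to find subsets whose convex hulls have comparable volumes. A dyadic iteration of the exact packing appears in the work of Gerencs\'er and Harangi \cite[Lemma 3.2]{GH}. In our setting no single body can serve as the tile for all points, so the tiles depend on the clique. The symmetric sum at the end of Lemma \ref{digits} allows us to avoid estimating their volumes.

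The iteration needs $\sigma=+1$, since the later terms in $U(\x)$ must form a convex combination of neighbours of the earlier ones. This is why Theorem \ref{general} has $\binom{2d}d$ in place of $2^d$.

\section{Lower bounds on the number of pairs}

We first show that each of $M_d(n)$, $M^s_d(n)$ and $M^G_d(n)$ is at most
\begin{equation}\label{lenz}
\frac{n^2}{2q}+\frac{3n}2,\qquad\text{where }q=d-\lceil100\ln d\rceil
\end{equation}
and $d$ is large enough that $q\ge1$. For $n>2^d$ this is $(1+O(\log d/d))\,n^2/2d$, as required in Theorems \ref{general} and \ref{main}. The construction is a centrally symmetric variant of those in \cite{PS1,K}, where the parts also lie on circular arcs with mutually orthogonal tangents.

\medskip
\textbf{Step 1.} Put $r=d-q$, and choose $p_1,\dots,p_q$ independently and uniformly from $\{\pm r^{-1/2}\}^r$. By Hoeffding's inequality, for $i\ne j$ the event $|\langle p_i,p_j\rangle|>1/5$ has probability at most $2\exp(-r/50)\le2/d^2$. So we may fix unit vectors $p_i\in\R^r$ with $|\langle p_i,p_j\rangle|\le1/5$ for all $i\ne j$. Let $v_1,\dots,v_q$ be an orthonormal basis of the orthogonal complement of $\R^r$ in $\R^d$.

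Let $C_i$ be a finite set of points $p_i\cos\theta+v_i\sin\theta$ with $\theta\in\{2^{-1},2^{-2},\dots\}$. Choose the sizes of the $C_i$ as equal as possible, with sum $\lceil n/2\rceil$. Put $X_i=C_i\cup(-C_i)$ and $V=\bigcup_iX_i$.

\medskip
\textbf{Step 2.} We claim that, for $x\in X_i$, $y\in X_j$ with $i\ne j$, and for any $z\in V$,
\begin{equation}\label{key}
\langle z,x+y\rangle\le1+\langle x,y\rangle.
\end{equation}
Points from different parts have scalar product at most $1/5$ in absolute value. So the right-hand side is at least $4/5$, and (\ref{key}) holds if $z\notin X_i\cup X_j$.

By symmetry we may now assume that $x\in C_i$ and $z\in X_i$. If $z\in-C_i$, then the left-hand side is at most $1/5$. If $z=x$, we have equality. Otherwise $x$ and $z$ correspond to different angles $\theta$ and $\theta'$. These satisfy $\theta+\theta'\le3|\theta-\theta'|$, and so
$$\langle z-x,y\rangle\le\frac15|\cos\theta'-\cos\theta|=\frac25\sin\frac{\theta+\theta'}2\sin\frac{|\theta-\theta'|}2\le\frac65\sin^2\frac{\theta-\theta'}2.$$
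This is less than $2\sin^2\frac{\theta-\theta'}2=1-\langle z,x\rangle$, which proves (\ref{key}).

\medskip
\textbf{Step 3.} All points of $V$ are unit vectors, so (\ref{key}) says that $\langle x-z,y-z\rangle\ge0$. With $-y$ in place of $y$, it says that $\langle z-x,y-x\rangle\ge0$. Hence any two points from different parts form both a Gabriel pair and a double-normal pair. If $n$ is odd, we delete one point. Each part has at most $n/q+3$ points, and (\ref{lenz}) follows.

It remains to prove the bound $tn$ in Theorem \ref{main}. Start with the $2^d$ vertices of a cube centred at the origin. For $M^s_d(n)$, add a centrally symmetric set of $t$ points inside the cube. For $M^G_d(n)$, add $t$ points far from the cube. In both cases every pair of vertices keeps the required property, so at most $tn$ pairs are missing. This completes the proofs of Theorems \ref{general} and \ref{main}, and Corollary \ref{cor} follows directly from Theorem \ref{main}.

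\begin{thebibliography}{99}

\bibitem{DG} L. Danzer and B. Gr\"unbaum, \textit{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H os und von V. L. Klee}, Math. Z. 79 (1962), 95--99.

\bibitem{EF} P. Erd\H os and Z. F\"uredi, \textit{The greatest angle among $n$ points in the $d$-dimensional Euclidean space}, Ann. Discrete Math. 17 (1983), 275--283.

\bibitem{GS} K. R. Gabriel and R. R. Sokal, \textit{A new statistical approach to geographic variation analysis}, Systematic Zoology 18 (1969), 259--278.

\bibitem{GH} B. Gerencs\'er and V. Harangi, \textit{An improved upper bound for acute sets}, arXiv:2612.04183.

\bibitem{K} A. Kupavskii, \textit{Number of double-normal pairs in space}, Discrete Comput. Geom. 56 (2016), 711--726.

\bibitem{KZ} A. Kupavskii and D. Zakharov, \textit{The right acute angles problem?}, European J. Combin. 89 (2020), 103144.

\bibitem{MS} H. Martini and V. Soltan, \textit{Antipodality properties of finite sets in Euclidean space}, Discrete Math. 290 (2005), 221--228.

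\bibitem{PS1} J. Pach and K. J. Swanepoel, \textit{Double-normal pairs in space}, arXiv:1404.0419.

\bibitem{PS2} J. Pach and K. J. Swanepoel, \textit{Double-normal pairs in the plane and on the sphere}, arXiv:1404.2624.

\bibitem{RS} C. A. Rogers and G. C. Shephard, \textit{The difference body of a convex body}, Arch. Math. 8 (1957), 220--233.

\end{thebibliography}
\end{document}
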